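\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\title{Orders of calm Mahler equations and a sharp quantitative form of Becker's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kisielewski, under an extra hypothesis, and Bell, Chyzak, Coons and Dumas, in general, showed that a complex power series is $k$-regular exactly when it satisfies a Mahler equation with calm coefficients. We determine how large the order of this equation has to be. For series with rational coefficients whose $k$-kernel spans a space of dimension $d$, and also under Kisielewski's hypothesis, the answer is $kd^3$ up to an absolute constant. The same holds for the equation in Becker's conjecture. For arbitrary complex series the answer is exponential in $d$.
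\end{abstract}

\section{Introduction}

We begin by recalling how regular power series are recognised by their functional equations, and then turn to the size of these equations. Throughout, $k\geq2$ is an integer and $K$ is a field whose characteristic does not divide $k$.

\subsection{Regular power series and Mahler equations}

The following class was defined by Allouche and Shallit \cite{AS}.

\begin{definition}
The \emph{$k$-kernel} of $f=\sum a_iz^i\in K[[z]]$ is the set of all series $\sum_i a_{k^ji+r}z^i$ with $j\geq0$ and $0\leq r<k^j$. The \emph{rank} of $f$ is the dimension of the $K$-vector space spanned by its kernel. The series is \emph{$k$-regular} if its rank is finite, and \emph{$k$-automatic} if the kernel itself is finite.
\end{definition}

Becker \cite{Becker} proved that every regular series satisfies a \emph{$k$-Mahler equation}
\begin{equation}\label{eq:mahler}
f(z)=\sum_{i=1}^m c_i(z)f\bigl(z^{k^i}\bigr),\qquad c_i\in K(z).
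\end{equation}
We call $m$ the \emph{order} of the equation, and we call the poles of the $c_i$ in the algebraic closure $\overline K$ its \emph{poles}. The equation of least order satisfied by a nonzero series is unique and is called \emph{minimal}. Becker also proved that an equation with polynomial coefficients forces regularity. He conjectured that every regular series satisfies such an equation after division by a suitable regular rational function. Dumas found a weaker sufficient condition for regularity, which we state in the terminology of Kisielewski \cite{Kis}.

\begin{definition}
A number $\alpha\in\overline K$ is \emph{calm} if it is zero or a root of unity whose order has a common factor with $k$. All other numbers are \emph{anxious}. A Mahler equation is \emph{calm} if all its poles are calm.
\end{definition}

\begin{theorem}[{Dumas \cite[Th\'eor\`eme 30]{Dumas}; see also \cite[Theorem 2]{Kis}}]\label{thm:dumas}
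A power series which satisfies a calm Mahler equation is regular.
\end{theorem}

Kisielewski \cite[Theorem 6]{Kis} proved the converse for series whose minimal equation has no poles at roots of unity, and deduced Becker's conjecture for them. Bell, Chyzak, Coons and Dumas \cite{BCCD} proved both statements for all complex series. Adamczewski, Bell and Smertnig \cite{ABS} gave another proof in characteristic zero, and showed that regularity is decidable for Mahler series with algebraic coefficients.

\subsection{The order of a calm equation}

The calm equation provided by these theorems need not be the minimal one. An example in \cite[Section 6]{Kis} shows that the order may have to grow even when we are allowed to divide the series by a polynomial. We measure this growth as follows.

\begin{definition}
Let $f\neq0$ be a regular series. Its \emph{calm order} $\nu(f)$ is the least order of a calm equation satisfied by $f$. Its \emph{Becker order} $\beta(f)$ is the least order of an equation \eqref{eq:mahler} with polynomial coefficients satisfied by $f/h$, where $h$ ranges over all nonzero rational functions.
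\end{definition}

One always has $\beta(f)\leq\nu(f)$. The results above say that these numbers are finite. To our knowledge, no bound for them in terms of the rank has been given. (The analogous process for linear recurrences is known as desingularization. There the order is bounded in terms of the distances between singular points; see \cite{ABH,CJKS}.)

Our main result (Theorem \ref{thm:main}) is the converse of Theorem \ref{thm:dumas} with explicit bounds. If $f$ has rank $d$ and its minimal equation has order $n$, then
\begin{equation}\label{eq:intro}
\nu(f)\leq\max\bigl\{25kd^3,\ n\,\pi(f)\bigr\}\qquad\text{and}\qquad\nu(f)\leq d^2k^{d-1}.
\end{equation}
Here $\pi(f)$ is the largest period of an anxious root of unity among the poles of the minimal equation (Definition \ref{def:period}). It is zero under Kisielewski's hypothesis, and we show that it is always zero when $K=\Q$. In both cases the bound does not depend on the size of the coefficients of $f$, and it has the right order of magnitude in $k$ and $d$ simultaneously. Namely, for all $k\geq2$ and $d\geq8$,
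\[
k\lfloor d/8\rfloor^3<\max\beta(f)\leq\max\nu(f)\leq25kd^3,
\]
where $f$ ranges over the nonzero series in $\Q[[z]]$ of rank at most $d$.

Over $\C$ no polynomial bound holds. The term $n\,\pi(f)$ in \eqref{eq:intro} is asymptotically attained, and there are series of rank at most $2e+1$ with $\beta(f)>e(k^e-1)$. We do not determine the exact rate of this exponential growth. It is related to a question about multiplicative orders, which we describe at the end of the paper.

\subsection{Plan of this work}

Section \ref{sect:prelim} collects standard facts and reduces the problem to one anxious number at a time. Section \ref{sect:roots} deals with roots of unity, by adapting an argument of \cite[Section 2]{BCCD} to Galois orbits. Section \ref{sect:orbit} deals with all other numbers and contains the cubic bound. Its auxiliary polynomial is modelled on Strassen's method for proving that specific polynomials are hard to compute \cite{Strassen}, which was applied to polynomials with prescribed roots by Heintz and Morgenstern \cite{HM} and by Baur and Halupczok \cite{BH}. In Section \ref{sect:examples} we construct series of large Becker order. Section \ref{sect:criterion} states and proves the main theorem.

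\section{Preliminary definitions}\label{sect:prelim}

Here we fix notation and record the elementary facts needed later.

\subsection{Mahler and Cartier operators}

On $K((z))$ we use the Mahler operator $\Delta y(z)=y(z^k)$ and the Cartier operators $\Lambda_r\bigl(\sum a_iz^i\bigr)=\sum a_{ki+r}z^i$, $0\leq r<k$. They preserve $K[z]$ and $K(z)$, and they satisfy
\begin{equation}\label{eq:cartier}
y=\sum_{r=0}^{k-1}z^r\Delta(\Lambda_ry),\qquad \Lambda_r(y_1\,\Delta y_2)=\Lambda_r(y_1)\,y_2.
\end{equation}
The Cartier operators for the base $k^j$ are the $j$-fold compositions of the $\Lambda_r$. Thus the span $V(f)$ of the kernel of $f$ is the smallest $K$-vector space which contains $f$ and is stable under all $\Lambda_r$. We write $M(f)$ for the $K(z)$-vector space spanned by $f,\Delta f,\Delta^2f,\dots$.

\begin{lemma}\label{lem:basis}
Let $0\neq f\in K((z))$, and suppose that the series $\Delta^if$, $i\geq0$, are linearly dependent over $K(z)$. Then $n=\dim M(f)$ is finite, and any $n$ consecutive series $\Delta^if$ form a basis of $M(f)$. In particular, $f$ satisfies exactly one Mahler equation of order $n$, and none of lower order.
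\end{lemma}

\begin{proof}
By \eqref{eq:cartier}, a family of series is dependent over $K(z)$ if and only if its image under $\Delta$ is. Let $n$ be minimal such that $f,\dots,\Delta^nf$ are dependent. Then any $n$ consecutive terms are independent and any $n+1$ consecutive terms are dependent. Hence all blocks of $n$ consecutive terms span the same space.
\end{proof}

\subsection{Valuations and periods}

Let $v_\alpha$ denote the order of vanishing at $\alpha\in\overline K$. Since $k\neq0$ in $K$, we have
\begin{equation}\label{eq:val}
v_\alpha(\Delta c)=v_{\alpha^k}(c)\qquad\text{for }\alpha\neq0\text{ and }c\in\overline K(z).
\end{equation}
An anxious root of unity $\alpha$ satisfies $\alpha^{k^j}=\alpha$ for some $j\geq1$, so the following definition makes sense.

\begin{definition}\label{def:period}
The \emph{period} $\pi_\alpha$ of an anxious root of unity $\alpha$ is the least $j\geq1$ such that $\alpha^{k^j}$ is conjugate to $\alpha$ over $K$. For a nonzero Mahler series $f$ we let $\pi(f)$ be the largest period of an anxious root of unity which is a pole of the minimal equation of $f$. If there is no such pole, we put $\pi(f)=0$.
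\end{definition}

By \eqref{eq:val}, the operator $\Delta^{\pi_\alpha}$ preserves the valuation $v_\alpha$ on $K(z)$.

\begin{lemma}\label{lem:period}
Suppose that $K$ has characteristic zero and that the algebraic numbers in $K$ form a field of finite degree $D_K$. Then $\pi_\alpha\leq D_K$ for every anxious root of unity $\alpha$.
\end{lemma}

\begin{proof}
Let $N$ be the order of $\alpha$. The Galois group of $K(\alpha)/K$ is a subgroup of $(\Z/N\Z)^*$ of index $[K\cap\Q(\alpha):\Q]\leq D_K$, and $\pi_\alpha$ is the order of $k$ in the quotient.
\end{proof}

\subsection{Local calm orders}

\begin{definition}
For an anxious number $\alpha$ we let $\nu_\alpha(f)$ be the least order of a Mahler equation for $f$, with coefficients in $K(z)$, which has no pole at $\alpha$.
\end{definition}

Each of the orders $\nu_\alpha$, $\nu$, $\beta$ is understood to be infinite if no suitable equation exists. The next lemma uses a truncation of the ideal studied in \cite{BCCD,ABS}. Its second part is \cite[Lemma 5]{Kis}.

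\begin{lemma}\label{lem:local}
We have $\nu(f)=\sup_\alpha\nu_\alpha(f)$, where $\alpha$ ranges over the anxious numbers. If $f$ satisfies a calm equation of order $m$, then $f/h$ satisfies an equation of order $m$ with polynomial coefficients, for some product $h$ of polynomials of the form $z$ and $z^a-1$. In particular $\beta(f)\leq\nu(f)$.
\end{lemma}

\begin{proof}
Clearly $\nu_\alpha(f)\leq\nu(f)$. Suppose that $\nu_\alpha(f)\leq m$ for all anxious $\alpha$, and consider the ideal
\[
I_m=\Bigl\{a\in K[z]\colon af\in\sum_{i=1}^mK[z]\,\Delta^if\Bigr\}.
\]
For each anxious $\alpha$ it contains a polynomial which does not vanish at $\alpha$. Its generator therefore has no anxious roots, and dividing by it gives a calm equation of order at most $m$.

If $f$ satisfies \eqref{eq:mahler}, then $f/h$ satisfies the equation with coefficients $c_i\Delta^i(h)/h$. Put $h_0=z$, and put $h_\alpha=z^{b/\gcd(b,k)}-1$ if $\alpha$ is a calm root of unity of order $b$. For $i\geq1$ the quotient $\Delta^i(h_\alpha)/h_\alpha$ is a polynomial vanishing at $\alpha$. So we may take for $h$ a product of sufficiently high powers of the $h_\alpha$ over all poles $\alpha$.
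\end{proof}

\section{Poles at roots of unity}\label{sect:roots}

In this section we bound the local order at an anxious root of unity. For $K=\C$ the result is contained in \cite[Section 2]{BCCD}, and we follow the same strategy. The additional observation is that only the valuation $v_\alpha$, and not the point $\alpha$, has to be preserved. The use of Cartier operators to bound poles goes back to Dumas \cite[Proposition 54]{Dumas}, and the equations \eqref{eq:iterate} below correspond to the special operators of \cite{Kis}.

\begin{theorem}\label{thm:roots}
Let $f\neq0$ be a regular series whose minimal equation has order $n$, and let $\alpha$ be an anxious root of unity. Then the minimal $k^{\pi_\alpha}$-Mahler equation of $f$ has no pole at $\alpha$. In particular $\nu_\alpha(f)\leq n\pi_\alpha$.
\end{theorem}

\begin{proof}
Put $\tau=\Delta^{\pi_\alpha}$ and $v=v_\alpha$. All the series $\tau^if$ lie in $M(f)$. By Lemma \ref{lem:basis} for the base $k^{\pi_\alpha}$, the minimal equation
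\[
f=\sum_{i=1}^{n'}c_i\,\tau^if
\]
has order $n'\leq n$, and $f,\dots,\tau^{n'-1}f$ are independent over $K(z)$. Put $c_i=0$ for $i>n'$, and define
\begin{equation}\label{eq:psi}
\psi_0=1,\qquad\psi_m=\sum_{j=0}^{m-1}\psi_j\,\tau^j(c_{m-j})\quad(m\geq1).
\end{equation}
For every $m\geq1$ we have
\begin{equation}\label{eq:iterate}
f=\sum_{l=m}^{m+n'-1}\Bigl(\sum_{j=0}^{m-1}\psi_j\,\tau^j(c_{l-j})\Bigr)\tau^lf.
\end{equation}
Indeed, for $m=1$ this is the minimal equation. The coefficient of $\tau^mf$ in \eqref{eq:iterate} is $\psi_m$, and substituting $\tau^mf=\sum_i\tau^m(c_i)\tau^{m+i}f$ gives the formula for $m+1$.

We first show that $v(\psi_m)$ is bounded below. The space $V(f)\cap\bigoplus_{i<n'}K(z)\tau^if$ has finite dimension over $K$. So there is a constant $C$ such that, in each of its elements, the coefficient of $f$ has valuation at least $-C$. Let $\Lambda$ be any Cartier operator for the base $k^{m\pi_\alpha}$. Applying it to \eqref{eq:iterate} shows that $\Lambda f$ lies in this space and that its coefficient of $f$ is $\Lambda\psi_m$. Hence $v(\tau^m\Lambda\psi_m)=v(\Lambda\psi_m)\geq-C$ for all such $\Lambda$. The first formula in \eqref{eq:cartier}, for the base $k^{m\pi_\alpha}$, now gives $v(\psi_m)\geq-C$.

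Let $a=\min_jv(\psi_j)$ and $b=\min_iv(c_i)$, and let $j_0$ and $i_0$ be the least indices at which these minima are attained. Consider \eqref{eq:psi} with $m=j_0+i_0$. The term with $j=j_0$ has valuation $a+b$. Every other term has larger valuation, because either $j<j_0$ or $m-j<i_0$. Thus $a+b=v(\psi_m)\geq a$, that is, $b\geq0$.

Finally, a $k^{\pi_\alpha}$-Mahler equation of order $n'$ is a $k$-Mahler equation of order $n'\pi_\alpha$.
\end{proof}

Over $\Q$ all periods equal $1$ by Lemma \ref{lem:period}, so we get the following.

\begin{corollary}\label{cor:rational}
The minimal equation of a nonzero regular series $f\in\Q[[z]]$ has no poles at anxious roots of unity. In other words, $\pi(f)=0$.
\end{corollary}

\section{Poles with an infinite orbit}\label{sect:orbit}

We now turn to the remaining anxious numbers.

\begin{theorem}\label{thm:orbit}
Let $f\neq0$ be a regular series of rank $d$, and suppose that $\alpha\in\overline K$ is neither zero nor a root of unity. Then $\nu_\alpha(f)\leq25kd^3$.
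\end{theorem}

We first show that $\nu_\alpha(f)$ can be large only if a certain determinant vanishes at many consecutive points $\alpha^{k^j}$. The degree of this determinant may be exponential in $d$. However, it depends on only $kd^2$ parameters, and eliminating them gives a relation with integer coefficients between its roots. A long stretch of an infinite orbit cannot satisfy this relation.

\subsection{A determinant attached to the kernel}\label{subs:det}

Let $F$ be a column of $d$ series which span $V(f)$, the first of them being $f$. In this subsection they need not be linearly independent. By \eqref{eq:cartier},
\[
F=A\,\Delta F,\qquad A=A_0+A_1z+\dots+A_{k-1}z^{k-1},
\]
where the $A_r$ are $d\times d$ matrices over $K$ with $\Lambda_rF=A_rF$. For $0\leq i\leq m$ define the row vector
\[
\bu_{i,m}=(1,0,\dots,0)\,\Delta^i(A)\,\Delta^{i+1}(A)\cdots\Delta^{m-1}(A),
\]
where the product of matrices is empty for $i=m$. These are the vectors used in the usual proof that regular series are Mahler (see \cite{Becker} and \cite[Section 2]{BCCD}). They satisfy
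\begin{equation}\label{eq:rows}
\Delta^if=\bu_{i,m}\,\Delta^mF,\qquad\bu_{i+1,m+1}=\Delta\bu_{i,m},\qquad\bu_{i,m+1}=\bu_{i,m}\,\Delta^m(A).
\end{equation}

Let $t$ be minimal such that $\bu_{0,t},\dots,\bu_{t,t}$ are dependent over $K(z)$. Then $1\leq t\leq d$. By \eqref{eq:rows} and Lemma \ref{lem:basis}, the minimal equation of $f$ has order $n\leq t\leq d$. The matrix with rows $\bu_{0,t-1},\dots,\bu_{t-1,t-1}$ has a nonzero $t\times t$ minor. We fix one and call it $W\in K[z]$. The last row is constant and the others have degree less than $k^{t-1}$, so
\begin{equation}\label{eq:degW}
\deg W\leq(d-1)k^{d-1}.
\end{equation}

\begin{lemma}\label{lem:det}
If $\alpha$ is anxious and $W(\alpha^{k^j})\neq0$ for some $j\geq1$, then $\nu_\alpha(f)\leq j+d-1$.
\end{lemma}

\begin{proof}
The rows $\bu_{1,t},\dots,\bu_{t,t}$ have the nonzero minor $\Delta W$, so $\bu_{0,t}$ is a $K(z)$-linear combination of them. By \eqref{eq:rows}, the vector $\bu_{i,m}$ is then a combination of $\bu_{i+1,m},\dots,\bu_{i+t,m}$ whenever $i+t\leq m$. Take $m=j+t-1$. Descending induction on $i$ gives
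\[
\bu_{0,m}=\sum_{i=j}^mc_i\,\bu_{i,m},\qquad c_i\in K(z).
\]
The $t$ rows on the right have the minor $\Delta^jW$, which does not vanish at $\alpha$. All the rows have polynomial entries, so by Cramer's rule no $c_i$ has a pole at $\alpha$. Multiplying by $\Delta^mF$ we get $f=\sum_{i=j}^mc_i\Delta^if$.
\end{proof}

\subsection{Eliminating the parameters}

For a polynomial $Q$ with integer coefficients, in any number of variables, let $\norm Q$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. We use the following case of Siegel's lemma \cite[Lemma 2.9.1]{BG}. A system of at most $N/2$ homogeneous linear equations in $N$ unknowns, with integer coefficients of absolute value at most $B\geq1$, has a nonzero integer solution with entries of absolute value at most $NB$.

\begin{lemma}\label{lem:aux}
Let $P,\delta,D,H,E$ be positive integers with $E\geq18\delta D^2$, and put $s=2P$. Let $\Phi\in\Z[X_1,\dots,X_P,z]$ have total degree at most $\delta$ in $X=(X_1,\dots,X_P)$, degree at most $D$ in $z$, and norm at most $H$. Let $\xi\in K^P$ be such that $\Phi(\xi,z)\neq0$. Then there is a nonzero polynomial $Q\in\Z[y_1,\dots,y_s]$ with coprime coefficients such that
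\begin{enumerate}[(a)]
\item $Q$ has degree less than $E$ in each variable, and $\norm Q\leq E^{2s}H^{sE}$;
\item $Q(\gamma_1,\dots,\gamma_s)=0$ whenever $\gamma_1,\dots,\gamma_s\in\overline K$ are roots of $\Phi(\xi,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_0$ be the degree of $\Phi(\xi,z)$. If $D_0=0$, take $Q=1$. Otherwise delete from $\Phi$ all terms of degree greater than $D_0$ in $z$. This preserves both the hypotheses and $\Phi(\xi,z)$. Let $a\in\Z[X]$ be the coefficient of $z^{D_0}$ in $\Phi$, so that $a(\xi)\neq0$.

Put $R_0=1$. Given $R_i$, let $\rho_i\in\Z[X]$ be its coefficient of $z^{D_0-1}$, and put
\[
R_{i+1}=azR_i-\rho_i\Phi=az\bigl(R_i-\rho_iz^{D_0-1}\bigr)-\rho_i\bigl(\Phi-az^{D_0}\bigr).
\]
The first expression shows that $R_i\equiv a^iz^i$ modulo $\Phi$. The second shows inductively that $\deg_zR_i<D_0$, that $\deg_XR_i\leq i\delta$, and that
\[
\norm{R_{i+1}}\leq H\bigl(\norm{R_i}-\norm{\rho_i}\bigr)+H\norm{\rho_i}=H\norm{R_i}.
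\]

For $\mu\in\{0,\dots,E-1\}^s$ let
\[
T_\mu=\prod_{l=1}^sa(X)^{E-\mu_l}R_{\mu_l}(X,y_l).
\]
These $E^s$ polynomials have norm at most $H^{sE}$, degree at most $sE\delta$ in $X$, and degree less than $D$ in each $y_l$. The number of monomials which can occur in them is at most
\[
D^s\binom{sE\delta+P}{P}\leq D^{2P}\bigl(3(2E\delta+1)\bigr)^P\leq\bigl(9E\delta D^2\bigr)^P\leq\Bigl(\frac{E^2}{2}\Bigr)^P\leq\frac{E^s}{2}.
\]
By Siegel's lemma there are integers $q_\mu$, not all zero, with $|q_\mu|\leq E^sH^{sE}$ and $\sum q_\mu T_\mu=0$. We may assume that they are coprime. The polynomial $Q=\sum q_\mu y_1^{\mu_1}\cdots y_s^{\mu_s}$ satisfies (a). Substituting $X=\xi$ and $y_l=\gamma_l$ into $\sum q_\mu T_\mu=0$ gives $a(\xi)^{sE}Q(\gamma_1,\dots,\gamma_s)=0$, which proves (b).
\end{proof}

\subsection{Proof of the cubic bound}

Let $\hgt$ denote the absolute logarithmic height. Voutier \cite[Corollary 2]{Voutier} proved that an algebraic number $\gamma$ of degree $m\geq2$ which is not a root of unity satisfies $m\,\hgt(\gamma)>2/(\log3m)^3$. We need only a weak consequence of this.

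\begin{lemma}\label{lem:height}
Let $0\neq q\in\Z[z]$, and let $\gamma$ be an algebraic number which is neither zero nor a root of unity. If $q(\gamma)=q(\gamma^L)=0$ for a positive integer $L$, then $L\leq3(\deg q)^2\log\norm q$.
\end{lemma}

\begin{proof}
Let $m\leq\deg q$ be the degree of $\gamma$. Since $(\log3m)^3\leq6m$, we have $\hgt(\gamma)\geq1/(3m^2)$. This also holds for $m=1$, when $\hgt(\gamma)\geq\log2$. On the other hand, the height of a root of $q$ is at most the logarithm of the Mahler measure of $q$, and this measure is at most $\norm q$. So $L\,\hgt(\gamma)=\hgt(\gamma^L)\leq\log\norm q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Take for $F$ a basis of $V(f)$. If $d=1$, then $W$ is a nonzero constant and Lemma \ref{lem:det} applies with $j=1$. Assume that $d\geq2$, and put
\[
P=kd^2,\quad s=2P,\quad\delta=\frac{d(d-1)}2,\quad D=(d-1)k^{d-1},\quad H=(kd)^\delta,\quad E=k^{4d}.
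\]
Replace the $P$ entries of $A_0,\dots,A_{k-1}$ by independent variables $X$. Keeping $t$ and the choice of columns fixed, let $\Phi(X,z)$ be the minor which corresponds to $W$. Then $W=\Phi(\xi,z)$ for some $\xi\in K^P$. The entries of the generic row $\bu_{i,t-1}$ have degree at most $t-1-i$ in $X$, and the sum of their norms is at most $(kd)^{t-1-i}$. Therefore $\deg_X\Phi\leq\delta$ and $\norm\Phi\leq H$. As in \eqref{eq:degW}, $\deg_z\Phi\leq D$. Moreover,
\begin{equation}\label{eq:elementary}
9d(d-1)^3\leq4^{d+1}.
\end{equation}
This is checked directly for $d\leq4$, and from there on the left hand side grows by a factor less than $4$ at each step. Hence $18\delta D^2\leq4^{d+1}k^{2d-2}\leq E$.

Let $Q$ be given by Lemma \ref{lem:aux}, and put
\[
q(z)=Q\bigl(z,z^E,\dots,z^{E^{s-1}}\bigr).
\]
Distinct monomials of $Q$ give distinct powers of $z$. So $q$ is nonzero, has coprime coefficients, has degree less than $E^s$, and has the same norm as $Q$. Using $\log y\leq y/2$ we get $1+\log H\leq kd^3/4$, and then
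\begin{equation}\label{eq:normq}
3\log\norm q\leq3sE(1+\log H)\leq\tfrac32k^2d^5E<E^2,
\end{equation}
because $\frac32d^5<2^{4d-2}$ for $d\geq2$.

Let $J=4d(3s+1)+1$, and suppose that $W(\alpha^{k^j})=0$ for all $1\leq j\leq J$. Put $\gamma=\alpha^k$. Then $\gamma^{E^i}$ is a root of $W$ for $0\leq i\leq3s+1$. Part (b) of Lemma \ref{lem:aux} gives
\[
q(\gamma)=q\bigl(\gamma^{E^{2s+2}}\bigr)=0.
\]
In positive characteristic the image of $q$ in $K[z]$ is nonzero, so $\gamma$ is algebraic over a finite field. It is then a root of unity, contrary to the assumption. In characteristic zero, Lemma \ref{lem:height} gives $E^{2s+2}\leq3E^{2s}\log\norm q$, contrary to \eqref{eq:normq}.

Thus $W(\alpha^{k^j})\neq0$ for some $1\leq j\leq J$. By Lemma \ref{lem:det},
\[
\nu_\alpha(f)\leq J+d-1=24kd^3+5d\leq25kd^3.\qedhere
\]
\end{proof}

\section{Regular series with no short equation}\label{sect:examples}

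In this section $K=\C$. We show that the orders allowed by Theorems \ref{thm:roots} and \ref{thm:orbit} do occur, and that dividing by a rational function does not help.

\begin{theorem}\label{thm:examples}
Let $k\geq2$.
\begin{enumerate}[(a)]
\item For every integer $u\geq1$ there is a series $f\in\Z[[z]]$ of rank at most $8u$ such that $\beta(f)>ku^3$ and the minimal equation of $f$ has no poles at roots of unity.
\item For every integer $e\geq1$ there is a series $f$ with coefficients in a cyclotomic field and of rank at most $2e+1$ such that $\beta(f)>e(k^e-1)$.
\item Let $N>1$ be coprime to $k$, let $\pi$ be the multiplicative order of $k$ modulo $N$, and let $e$ be coprime to $\pi$ with $k^e\geq N$. There is a series $f$ of rank at most $3e$, whose minimal equation has order $n=e+2$, such that $\pi(f)\leq\pi$ and $\beta(f)>(n-2)\pi$.
\end{enumerate}
\end{theorem}

All three parts come from one construction, applied to three different polynomials.

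\subsection{A family of regular series}

Fix an integer $e\geq1$, put $x=k^e$, and let $p$ be a nonzero polynomial of degree less than $x$. Define
\[
g=\sum_{i\geq1}z^{x^i},\qquad f=\sum_{j\geq0}\Delta^j(pg).
\]
The second sum converges in $\C[[z]]$ because $g(0)=0$. We have
\begin{equation}\label{eq:fg}
\Delta f=f-pg,\qquad\Delta^eg=g-z^x.
\end{equation}
Let $U_j$ be the space spanned by $1$ and all the polynomials $\Lambda_{r_j}\cdots\Lambda_{r_1}p$, and put $w_j=\dim U_j-1$.

\begin{lemma}\label{lem:rank}
The rank of $f$ is at most $e+2+w_1+\dots+w_{e-1}$.
\end{lemma}

\begin{proof}
Put $g_0=z+g$, so that $g=\Delta^eg_0$. Since $\deg p<x$, we have $U_e=\C$. Consider the space
\[
\C f+\C+\sum_{j=1}^eU_j\,\Delta^{e-j}g_0.
\]
For $j<e$ the operator $\Lambda_r$ maps $U_j\Delta^{e-j}g_0$ into $U_{j+1}\Delta^{e-j-1}g_0$. Also
\[
\Lambda_rf=\Lambda_r(1)f+\Lambda_r(p)\Delta^{e-1}g_0,\qquad\Lambda_rg_0=\Lambda_r(z)+\Lambda_r(1)\Delta^{e-1}g_0.
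\]
So the space is stable under the Cartier operators and contains $V(f)$. Its dimension is at most the stated number.
\end{proof}

\begin{lemma}\label{lem:minimal}
The series $f,1,g,\Delta g,\dots,\Delta^{e-1}g$ form a basis of $M(f)$. The minimal equation of $f$ has order $e+2$, and each of its nonzero poles is a root of $\Delta^ip$ for some $i\geq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:fg} these series lie in $M(f)$ and their span is stable under $\Delta$, so they span $M(f)$.

Suppose that $b+\sum_{i<e}b_i\Delta^ig=0$ with polynomials $b,b_i$. For large $j$, the monomials of $b_iz^{k^{ej+i}}$ occur in no other part of this sum. Hence all $b_i$ vanish, and so does $b$. Next suppose that $f=b+\sum_{i<e}b_i\Delta^ig$ with rational functions $b,b_i$. Comparing coefficients in $f-\Delta f=pg$ gives $b_i=\Delta b_{i-1}$ for $0<i<e$, and $b_0-\Delta b_{e-1}=p$. Thus $b_0-\Delta^eb_0=p$. The reduced denominators of $b_0$ and $\Delta^eb_0$ are then equal, so comparing their degrees shows that $b_0$ is a polynomial. But then $b_0-\Delta^eb_0$ is zero or has degree at least $x$, a contradiction. This proves independence.

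By \eqref{eq:fg}, the operator
\[
p\,\bigl(1-z^{x-kx}\Delta\bigr)\bigl(1-\Delta^e\bigr)\,p^{-1}\,(1-\Delta)
\]
annihilates $f$. It has order $e+2$ and constant term $1$, so by Lemma \ref{lem:basis} it gives the minimal equation. The only denominators in its expansion are products of powers of $z$ and polynomials $\Delta^ip$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\alpha$ be anxious and let $\ell\geq1$. Suppose that $p(\alpha^{x^\ell})\neq0$, and that $p(\alpha^{x^i})=0$ for all other $i$ with $1\leq i\leq2\ell-1$. Then $\beta(f)>e\ell$.
\end{lemma}

\begin{proof}
Suppose that $\varphi=f/h$ satisfies an equation of order $m\leq e\ell$ with polynomial coefficients, where $h$ is a nonzero rational function. Consider the modules
\[
L_j=\sum_{i=j}^{j+m-1}\C[z]\,\Delta^i\varphi,\qquad j\geq0.
\]
The equation shows that $L_j\subseteq L_{j+1}$. Since $M(\varphi)=M(f)$, Lemma \ref{lem:basis} shows that each $L_j$ is free of rank $e+2$.

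We claim that all the $L_j$ have the same localization at $\alpha$. Let $B$ be the column formed by the basis in Lemma \ref{lem:minimal}. By \eqref{eq:fg}, the matrix expressing $\Delta B$ in terms of $B$ has determinant $\pm1$. Write a basis of $L_0$ as $SB$ with a matrix $S$ over $\C(z)$, and put $\theta=\det S$. Then $\Delta^j(S)\Delta^j(B)$ is a basis of $L_j$, and its determinant with respect to $B$ is $\pm\Delta^j\theta$. So the inclusion $L_j\subseteq L_{j+1}$ has determinant $\pm\Delta^j\theta/\Delta^{j+1}\theta$. In particular $\theta/\Delta\theta$ is a polynomial, and \eqref{eq:val} gives
\[
v_\gamma(\theta)\geq v_{\gamma^k}(\theta)\qquad\text{for all }\gamma\neq0.
\]
If $\alpha$ is a root of unity, the sequence $v_{\alpha^{k^j}}(\theta)$ is periodic and nonincreasing, hence constant. If it is not, choose successive $k$-th roots of $\alpha$ to extend its orbit to a sequence of distinct numbers indexed by $\Z$. Along this sequence the valuation of $\theta$ is nonincreasing, and it is zero far enough in both directions. So it is again constant. In both cases the determinants of all the inclusions are units at $\alpha$, which proves the claim. Denote the common localization by $L$.

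Let $\lambda,\mu\colon M(f)\to\C(z)$ be the coordinates of $f$ and of $g$ with respect to $B$. We have $\Delta^jf=f-\sum_{i<j}\Delta^i(p)\Delta^i(g)$. Also $\Delta^ig$ differs from $\Delta^rg$ by a polynomial, where $r$ is the remainder of $i$ modulo $e$. Therefore
\[
\mu(\Delta^j\varphi)=\eta_j\,\lambda(\Delta^j\varphi),\qquad\text{where}\quad\eta_j=-\sum_{0\leq i<j/e}p\bigl(z^{x^i}\bigr).
\]
By assumption, $\eta_j(\alpha)$ takes one value $\kappa_1$ for $1\leq j\leq e\ell$ and a different value $\kappa_2$ for $e\ell<j\leq2e\ell$.

Let $a$ be the minimum of $v_\alpha\circ\lambda$ on $L$. It is finite, since $L$ is finitely generated and spans $M(f)$. For $1\leq j\leq m$ we have
\[
v_\alpha\bigl((\mu-\kappa_1\lambda)(\Delta^j\varphi)\bigr)=v_\alpha(\eta_j-\kappa_1)+v_\alpha\bigl(\lambda(\Delta^j\varphi)\bigr)\geq a+1.
\]
These series generate $L_1$, so $\mu-\kappa_1\lambda$ has valuation at least $a+1$ on all of $L$. The generators of $L_{e\ell+1}$ give the same conclusion for $\mu-\kappa_2\lambda$. Subtracting, we find that $\lambda$ has valuation at least $a+1$ on $L$. This contradicts the choice of $a$.
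\end{proof}

\subsection{Choosing the polynomial}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(a) Put $e=3u-1$, $T=ku^2$ and $\ell=\lceil T/2\rceil$. Let $s\geq0$ be minimal with $k^s\geq u$, and note that $s\leq u-1$. The $T$ exponents
\[
a+k^sb,\qquad0\leq a<u,\quad0\leq b<ku,
\]
are distinct and less than $k^{s+1}u\leq k^{2s+1}\leq x$. By linear algebra there is a nonzero $p\in\Z[z]$, involving only these exponents, which vanishes at the $T-1$ numbers $2^{x^i}$ with $1\leq i\leq T$ and $i\neq\ell$.

The $2$-adic Newton polygon of $p$ has at most $T-1$ sides, and the prescribed roots have $T-1$ distinct $2$-adic valuations. So every nonzero root of $p$ has valuation $x^i$ for some $i\neq\ell$. It follows that $p(2^{x^\ell})\neq0$ and that $p$ vanishes at no root of unity. By Lemma \ref{lem:minimal}, the minimal equation of $f$ has no poles at roots of unity. Since $2\ell-1\leq T$, Lemma \ref{lem:lower} applies with $\alpha=2$ and gives $\beta(f)>e\ell\geq ku^3$.

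It remains to estimate the rank. For $1\leq j<s$ we have $w_j\leq k^j$, and the sum of these numbers is less than $2u$. If $s\geq1$, then $w_s\leq u$, because the exponents of $p$ lie in $u$ residue classes modulo $k^s$. For $i\geq0$ the space $U_{s+1+i}$ consists of polynomials of degree less than $u/k^i$, so $w_{s+1+i}<u/k^i$. Altogether $w_1+\dots+w_{e-1}\leq5u-1$. By Lemma \ref{lem:rank}, the rank is at most $8u$.

(b) Let $\alpha$ be a root of unity of order $(x-1)^2$, which is anxious, and put
\[
p=\sum_{a=1}^{x-1}(z/\alpha)^a.
\]
Up to an additive constant, each polynomial $\Lambda_{r_j}\cdots\Lambda_{r_1}p$ with $j\leq e$ is a scalar multiple of $\sum_{0\leq b<k^{e-j}}(z/\alpha^{k^j})^b$. So $w_j\leq1$, and the rank is at most $2e+1$. The number $\zeta=\alpha^{x-1}$ has order $x-1$, and
\[
\alpha^{x^i}/\alpha=\zeta^{1+x+\dots+x^{i-1}}=\zeta^i.
\]
Hence $p(\alpha^{x^i})=\sum_{a=1}^{x-1}\zeta^{ia}$ is nonzero exactly when $x-1$ divides $i$. Now apply Lemma \ref{lem:lower} with $\ell=x-1$.

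(c) Let $\alpha$ be a root of unity of order $N$, and put $p=\sum_{a=0}^{N-1}(z/\alpha)^a$. Each polynomial $\Lambda_{r_j}\cdots\Lambda_{r_1}p$ is a scalar multiple of $\sum_{0\leq b<N'}(z/\alpha^{k^j})^b$, where $N'$ is $\lfloor N/k^j\rfloor$ or $\lceil N/k^j\rceil$. So $w_j\leq2$, and the rank is at most $3e$. The value $p(\alpha^{x^i})$ is nonzero exactly when $N$ divides $k^{ei}-1$, that is, when $\pi$ divides $i$. Lemma \ref{lem:lower} gives $\beta(f)>e\pi$.

Finally, all roots of $p$ are $N$-th roots of unity. By Lemma \ref{lem:minimal}, an anxious pole $\gamma$ of the minimal equation satisfies $\gamma^{k^iN}=1$ for some $i$. Its order is coprime to $k$, so $\gamma^N=1$. Therefore $\pi(f)\leq\pi$.
\end{proof}

\section{The criterion for regularity with bounds}\label{sect:criterion}

We can now put the local bounds together.

\begin{theorem}\label{thm:main}
Let $K$ be a field whose characteristic does not divide $k$. A nonzero series $f\in K[[z]]$ is $k$-regular if and only if it satisfies a calm Mahler equation. If $f$ is regular of rank $d$ and its minimal equation has order $n$, then $n\leq d$ and
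\[
\beta(f)\leq\nu(f)\leq\min\Bigl\{\max\bigl\{25kd^3,\ n\,\pi(f)\bigr\},\ d^2k^{d-1}\Bigr\}.
\]
\end{theorem}

The assumption on the characteristic, which is also made in \cite{Kis}, is necessary. If the characteristic divides $k$ and $f=1-z$, then every $\Delta^if$ with $i\geq1$ has a multiple root at $1$. So every equation for $f$ has a pole at this anxious number.

\subsection{Proof of the criterion}

\begin{proof}
The rank does not change under field extensions, so a calm equation implies regularity by Theorem \ref{thm:dumas}. Suppose that $f$ is regular. We saw in Section \ref{subs:det} that $n\leq d$. By Lemma \ref{lem:local}, it suffices to prove both upper bounds for $\nu_\alpha(f)$, where $\alpha$ is an arbitrary anxious number.

If $\alpha$ is not a pole of the minimal equation, then $\nu_\alpha(f)=n\leq d$. If it is a pole and a root of unity, then $\nu_\alpha(f)\leq n\,\pi(f)$ by Theorem \ref{thm:roots}. If it is not a root of unity, then $\nu_\alpha(f)\leq25kd^3$ by Theorem \ref{thm:orbit}. This proves the first bound.

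For the second, let $W$ be the determinant attached to a basis of $V(f)$. Suppose first that $W(\alpha^{k^j})=0$ for all $j\geq1$. Then the orbit of $\alpha$ is finite, so $\alpha$ is a root of unity and $\pi_\alpha\leq\deg W$. Theorem \ref{thm:roots} and \eqref{eq:degW} give $\nu_\alpha(f)\leq d(d-1)k^{d-1}$.

Otherwise, let $j\geq1$ be minimal with $W(\alpha^{k^j})\neq0$. The roots $\alpha^{k},\dots,\alpha^{k^{j-1}}$ of $W$ are distinct, since a repetition would confine the rest of the orbit to them. So $j-1\leq\deg W$, and Lemma \ref{lem:det} gives $\nu_\alpha(f)\leq(d-1)k^{d-1}+d\leq d^2k^{d-1}$.
\end{proof}

\subsection{Consequences and optimality}

\begin{corollary}\label{cor:cubic}
Let $f\neq0$ be a regular series of rank at most $d$.
\begin{enumerate}[(a)]
\item If $f\in\Q[[z]]$, or if the minimal equation of $f$ has no poles at roots of unity, then $\beta(f)\leq\nu(f)\leq25kd^3$. For every $d\geq8$, some series of rank at most $d$ has both these properties and satisfies $\beta(f)>k\lfloor d/8\rfloor^3$.
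\item If $K$ is finitely generated over $\Q$, then $\nu(f)\leq\max\{25kd^3,dD_K\}$, with $D_K$ as in Lemma \ref{lem:period}.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{thm:main}, Corollary \ref{cor:rational} and Theorem \ref{thm:examples}(a). Part (b) follows from Theorem \ref{thm:main} and Lemma \ref{lem:period}.
\end{proof}

For an automatic series we may count the elements of the kernel instead of taking its rank. The determinant $W$ then has integer coefficients already, and no elimination is needed.

\begin{corollary}
If the kernel of $0\neq f\in\Q[[z]]$ has $d$ elements, then $\nu(f)\leq5d$.
\end{corollary}

\begin{proof}
In Section \ref{subs:det} let $F$ list the elements of the kernel. Choose the $A_r$ so that each row has one entry $1$ and all other entries $0$. Then $W\in\Z[z]$ and $\norm W\leq k^{d(d-1)/2}$. By \eqref{eq:degW} and \eqref{eq:elementary},
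\[
3(\deg W)^2\log\norm W\leq\tfrac32d(d-1)^3k^{2d-1}<k^{4d-1}.
\]
If $\alpha\neq0$ is not a root of unity, Lemma \ref{lem:height} shows that $W$ cannot vanish at both $\alpha^k$ and $\alpha^{k^{4d}}$. So $\nu_\alpha(f)\leq5d$ by Lemma \ref{lem:det}. At anxious roots of unity we have $\nu_\alpha(f)\leq d$ by Corollary \ref{cor:rational}. Lemma \ref{lem:local} completes the proof.
\end{proof}

Over $\C$, the term $n\,\pi(f)$ in Theorem \ref{thm:main} cannot be replaced by $c\,n\,\pi(f)$ for any constant $c<1$. To see this, let $N$ in Theorem \ref{thm:examples}(c) run through the powers of a fixed prime not dividing $k$. Then $\pi$ grows proportionally to $N$ and has its prime factors in a fixed finite set, so we can choose $e=O(\log N)$. For the resulting series $n\to\infty$ and $kd^3=o(\pi)$, while $\pi(f)\leq\pi$ and $\beta(f)>(n-2)\pi$.

Finally, let $\nu_{\C}(k,d)$ be the largest calm order of a complex series of rank at most $d$. Theorems \ref{thm:examples}(b) and \ref{thm:main} give, for $d\geq3$,
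\[
e(k^e-1)<\nu_{\C}(k,d)\leq d^2k^{d-1},\qquad\text{where }e=\lfloor(d-1)/2\rfloor.
\]
The same inequalities hold for the largest Becker order. We have not been able to close the gap between the exponents $d/2$ and $d$. The following proposition suggests that the upper one is correct.

\begin{proposition}
Let $c\geq1$ be coprime to $k$, and suppose that $N=k^e-c>1$. Then $\nu_{\C}(k,e+c)$ is at least the multiplicative order of $k$ modulo $N$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a root of unity of order $N$, and put $f=\sum_{a=c}^{k^e-1}(z/\alpha)^a$. The kernel of $f$ lies in the span of the polynomials of degree less than $c$ and the $e$ polynomials $\sum_{0\leq b<k^{e-j}}(z/\alpha^{k^j})^b$, $0\leq j<e$. So $f$ has rank at most $e+c$. We have $f(\alpha)=N\neq0$, while $f(\alpha^{k^j})=0$ unless $k^j\equiv1\pmod N$. Evaluating a calm equation for $f$ at $\alpha$ shows that it must involve $\Delta^jf$ for some such $j\geq1$.
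\end{proof}

Thus a bound $\nu_{\C}(k,d)=O(k^{\vartheta d})$ with $\vartheta<1$ would imply that, for each fixed $c$ coprime to $k$, the order of $k$ modulo $N=k^e-c$ is $O(N^\vartheta)$ for all $e$. This seems unlikely, and we expect the following.

\begin{conjecture}
For every $k\geq2$ we have $\nu_{\C}(k,d)=k^{d+o(d)}$ as $d\to\infty$.
\end{conjecture}

\end{document}
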